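# THIRD-ORDER NORMALITY AND LARGE DEVIATIONS OF APPROXIMATIONS TO THE MODIFIED SIGNED LIKELIHOOD RATIO STATISTIC FOR REGULAR MODELS

Claude

*Autonomous unpublished manuscript*

The covariance and empirical covariance approximations to the modified signed likelihood ratio statistic are known to be standard normal with error of order $n^{-1}$. We show that their unconditional error is of order $n^{-3/2}$, without any assumption on sufficient or ancillary statistics. More precisely, the error of the distribution function at $t$ is $O(n^{-3/2}\phi(t))$ for $|t|\le c\sqrt n$, where $\phi$ is the normal density, so the relative error of large-deviation probabilities is $O(n^{-1})$. After a mild safeguard against extreme corrections, the bound needs no exponential moments and holds up to the first singularity in the Kullback–Leibler geometry of the model. Examples show that the rate is exact, and that in general the range cannot be enlarged and the safeguard cannot be omitted.

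**1. Introduction.** Consider a random sample $Y_1,\dots,Y_n$ from a density $p(y;\theta)$, where $\theta=(\psi,\lambda)$ ranges over an open set $\Theta\subset\mathbb R^k$ and the scalar $\psi$ is of interest. Denote the true value by $\theta_0=(\psi_0,\lambda_0)$, and put
$$l(y;\theta)=\log\frac{p(y;\theta)}{p(y;\theta_0)},\qquad \ell(\theta)=\sum_{i=1}^n l(Y_i;\theta).$$
If $\hat\theta$ maximizes $\ell$, and $\tilde\theta$ maximizes it subject to $\psi=\psi_0$, the signed likelihood ratio statistic is
$$R=\operatorname{sgn}(\hat\psi-\psi_0)\,[2\{\ell(\hat\theta)-\ell(\tilde\theta)\}]^{1/2}.$$

Barndorff-Nielsen [1] introduced a modification $R^*=R+R^{-1}\log(U/R)$ that is normal with error $O(n^{-3/2})$. Its factor $U$ involves derivatives taken with an ancillary statistic held fixed, and in most models no such statistic is available. Skovgaard [15] replaced these derivatives by covariances, and Severini [14] replaced them by empirical covariances. Writing $\dot l$ for the gradient of $l$ in $\theta$, define the row vectors
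$$\bar M(\vartheta)=E_{\theta}[l(Y;\vartheta)\dot l(Y;\theta)^T]\big|_{\theta=\hat\theta},\qquad \hat M(\vartheta)=\frac1n\sum_{i=1}^n l(Y_i;\vartheta)\dot l(Y_i;\hat\theta)^T .$$
Taking $M=\bar M$ or $M=\hat M$ in
$$U=\det\begin{pmatrix}M(\hat\theta)-M(\tilde\theta)\\ \partial_\lambda M(\tilde\theta)\end{pmatrix}\frac{\det\{-\ell_{\theta\theta}(\hat\theta)\}^{1/2}}{\det \partial M(\hat\theta)\,\det\{-\ell_{\lambda\lambda}(\tilde\theta)\}^{1/2}}\tag{1.1}$$
gives Skovgaard's statistic $\bar R^*$ or Severini's statistic $\hat R^*$, respectively. As usual, $U$ is given the sign of $R$, and at $R=0$ the statistics are defined by continuity in $\psi_0$. Where the formula is meaningless they may be given any value.

For curved exponential families, [15] gives relative error $O(n^{-1})$ for normal deviations and $O(n^{-1/2})$ for large deviations. The large-deviation theory of $R^*$ in [2] and [10] is also confined to those families. He and Severini [9] treat general regular models and obtain error $O(n^{-1})$ for $\bar R^*$ and $\hat R^*$. Their theorem is displayed with a relative error on the whole line, but its proof gives an additive error, and Section 4 shows that the relative version cannot hold there.

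Later accounts, such as [5] and [13], continue to describe these approximations as second-order accurate. Third-order accuracy has instead been obtained from an approximate ancillary [8], or by simulating the distribution of $R$ [6, 11]. For general models, [7] gives moderate-deviation results on the logarithmic scale.

The purpose of this paper is to show that, unconditionally, $\bar R^*$ and $\hat R^*$ are as accurate as $R^*$ itself. Their error is $O(n^{-3/2})$, and their relative error for large deviations is $O(n^{-1})$. No claim is made about conditional accuracy.

Three ideas in the proof come from earlier work. Changing measure to a mixture over the parameter and applying Laplace's method is in the spirit of [16] and [3]. Removing a term of order $n^{-1}$ by normalization is familiar from the theory of $R^*$ [1]. Bounding a characteristic function by conditioning on all but a block of observations is standard for nonlinear statistics; see [4].

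**2. Notation and regularity conditions.** Throughout, $T$ stands for either $\bar R^*$ or $\hat R^*$. We write $P_0,E_0$ for $P_{\theta_0},E_{\theta_0}$, $\phi$ and $\Phi$ for the standard normal density and distribution function, and $\bar\Phi=1-\Phi$. The positive constants $c,C$ may change from line to line. When $k=1$, objects indexed by $\lambda$ are absent.

Fix a compact convex set $K\subset\Theta$ with $\theta_0$ in its interior, and put
$$\Lambda_j(y)=\max_{|\alpha|=j}\sup_{\theta\in K}|\partial^\alpha l(y;\theta)|.$$
Let $\pi_n$ be the $P_0$-probability that $\hat\theta$ or $\tilde\theta$ fails to exist or lies outside $K$.

ASSUMPTION 2.1.

1. The densities are positive on a common sample space, and distinct points of $K$ give distinct distributions.
2. $l(y;\cdot)$ is infinitely differentiable, and $\sup_{\theta\in K}E_\theta\Lambda_j^q<\infty$ for all $j,q\ge1$.
3. The information $\mathcal I(\theta)=E_\theta[\dot l(Y;\theta)\dot l(Y;\theta)^T]$ is positive definite on $K$.

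ASSUMPTION 2.2. Let $h(y;\theta_1,\theta_2)=\{l(y;\theta_1)-l(y;\theta_2)\}/|\theta_1-\theta_2|$. For every $\varepsilon>0$,
$$\limsup_{|s|\to\infty}\ \sup\,|E_\theta\exp\{\mathrm i s\,h(Y;\theta_1,\theta_2)\}|<1,$$
where the supremum is over $\theta,\theta_1,\theta_2\in K$ with $|\psi_1-\psi_2|\ge\varepsilon|\theta_1-\theta_2|>0$.

The next assumption is used only in Theorem 3.1(b).

ASSUMPTION 2.3. For some $a>0$, $\pi_n=O(e^{-an})$ and $E_0\exp\{a(\Lambda_1+\Lambda_2+\Lambda_3)\}<\infty$. If $T=\hat R^*$, also $E_0\exp(a\Lambda_1\Lambda_2)<\infty$.

These conditions and those of [9] are not nested. We ask for more derivatives, with envelopes, although the proofs use only a finite number of derivatives and moments, depending on $k$. On the other hand, Assumptions 2.1 and 2.2 involve no exponential moments and no integrability of characteristic functions. Cramér's condition is imposed only on scalar log-likelihood ratios, rather than jointly on a vector of derivatives. Some condition of this kind is needed, because for Bernoulli data $T$ has atoms of order $n^{-1/2}$. For smooth densities it is automatic.

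LEMMA 2.1. *Suppose that Assumption 2.1 holds, that the sample space is a connected open subset of a Euclidean space with Lebesgue measure, and that $p$, $\dot l$ and $\partial_y\dot l$ are continuous in $(y,\theta)$. Then Assumption 2.2 holds.*

PROOF. We have $h=\int_0^1e^T\dot l(y;\theta_2+v(\theta_1-\theta_2))\,dv$, where $e$ is the unit vector along $\theta_1-\theta_2$. Allowing any unit $e$ when $\theta_1=\theta_2$ makes the index set compact. By parts 1 and 3 of Assumption 2.1, none of these functions is constant in $y$, so each has a nonzero partial derivative somewhere, say in $y_1$.

For all nearby indices, $c\le|\partial h/\partial y_1|\le C$ and $p\ge c$ on a common cube. Fix the other coordinates in that cube. The image under $h$ of Lebesgue measure in $y_1$ then dominates a fixed multiple of the uniform distribution on an interval of fixed length. Hence $|E_\theta e^{\mathrm ish}|\le1-c+C/|s|$, and a finite cover completes the proof. $\square$

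The range of validity of our approximation is described by the divergence $D(\theta,\vartheta)=E_\theta[l(Y;\theta)-l(Y;\vartheta)]$. Let $\Gamma$ be the compact set of $\theta\in K$ for which $\lambda_0$ minimizes $D(\theta,(\psi_0,\lambda))$ over $(\psi_0,\lambda)\in K$. The *level* of $\theta\in\Gamma$ is
$$\rho(\theta)=\operatorname{sgn}(\psi-\psi_0)\{2D(\theta,\theta_0)\}^{1/2}.$$
This is continuous on $\Gamma$, and $\theta_0$ is the only point of level 0.

We call $\theta_0$ *regular*. Any other $\theta\in\Gamma$ is called regular if it is interior to $K$, the minimizer $\lambda_0$ is unique with positive definite Hessian, and
$$\det\begin{pmatrix}E_\theta[l(Y;\theta)\dot l(Y;\theta)^T]\\ E_\theta[\partial_\lambda l(Y;\theta_0)\dot l(Y;\theta)^T]\end{pmatrix}\ne0 .\tag{2.1}$$
This is the population version of the determinant in (1.1). A real number is a *regular level* if all points of $\Gamma$ at that level are regular. Lemma 3.1 will show that all sufficiently small levels are regular.

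We also define a *safeguarded* statistic $T^\circ$. Compute $R$, $U$ and $T$ with both maximizations restricted to $K$, and set
$$T^\circ=T\quad\text{if }n^{-1}\le U/R\le n\text{ and }|T-R|\le1,\qquad T^\circ=R\quad\text{otherwise.}$$

Finally, we express the statistics as functions of a sample mean. Let $H$ be the product of the $L^2$-Sobolev spaces of a fixed high order on $K$ and on $K\times K$. Put
$$X(y)=\big(l(y;\cdot),\ l(y;\cdot)\otimes l(y;\cdot)\big)\in H,\qquad X_i=X(Y_i),\qquad \bar X=\frac1n\sum_{i=1}^n X_i,\qquad \mu_\theta=E_\theta X .$$
Below, *smooth* means having as many continuous derivatives as the proofs require. That number depends only on $k$, and we take the Sobolev order so large that the point evaluations of derivatives used below are jointly smooth in the function and the point.

All moments of $\|X\|$ are bounded on $K$. The Marcinkiewicz–Zygmund inequality in Hilbert space therefore gives
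$$\sup_{\theta\in K}E_\theta\Big\|\sum_{i\le m}(X_i-\mu_\theta)\Big\|^q\le C_qm^{q/2}.\tag{2.2}$$
If $f(y,\theta)$ and its $\theta$-derivatives are bounded by polynomials in the $\Lambda_j$, Fubini's theorem along segments gives $\partial_\theta E_\theta f=E_\theta[\partial_\theta f+f\dot l]$, and this can be iterated. In particular, $\mu_\theta$ is smooth in $\theta$.

For $x=(L,B)\in H$, let $\hat\theta$ and $\tilde\theta$ maximize $L$ over $K$ and over $K\cap\{\psi=\psi_0\}$. Put $\hat\jmath=-L_{\theta\theta}(\hat\theta)$, $\tilde\jmath=-L_{\lambda\lambda}(\tilde\theta)$ and
$$r=\operatorname{sgn}(\hat\psi-\psi_0)[2\{L(\hat\theta)-L(\tilde\theta)\}]^{1/2},\qquad w=L(\tilde\theta)-L(\theta_0)\ge0.$$
Let $M=\bar M$ if $T=\bar R^*$, and let $M(\vartheta)=\partial_{\vartheta'}B(\vartheta,\vartheta')|_{\vartheta'=\hat\theta}$ if $T=\hat R^*$. Define $u$ by (1.1) with $L$ in place of $\ell$, and put $g=r^{-1}\log|u/r|$. When the maximizations are over $K$,
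$$R=\sqrt n\,r(\bar X),\qquad T=\sqrt n\,\tau_n(\bar X),\qquad \tau_n=r+g/n.$$

The first component of $\mu_\theta$ is $D(\theta,\theta_0)-D(\theta,\cdot)$, which is uniquely maximized at $\theta$. Consequently $\theta\mapsto\mu_\theta$ is injective, and $r$ and $w$ are continuous at each $\mu_\theta$, however the maximizers are selected. Moreover, $\theta\in\Gamma$ exactly when $w(\mu_\theta)=0$, and then $r(\mu_\theta)=\rho(\theta)$. At $x=\mu_\theta$ the two versions of $M$ coincide.

**3. Main results.** The first theorem concerns the statistics exactly as they were proposed.

THEOREM 3.1. *Let Assumptions 2.1 and 2.2 hold, and let $T$ be $\bar R^*$ or $\hat R^*$.*

(a) *We have*
$$\sup_t|P_0(T\le t)-\Phi(t)|\le Cn^{-3/2}+\pi_n .$$

(b) *If Assumption 2.3 also holds, there is $c>0$ such that*
$$|P_0(T\le t)-\Phi(t)|\le Cn^{-3/2}\phi(t)\qquad\text{for }|t|\le c\sqrt n .$$

Part (b) says that both tails have relative error $O((1+|t|)n^{-3/2})$. The second theorem identifies the range of this bound and describes what happens beyond it.

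THEOREM 3.2. *Let Assumptions 2.1 and 2.2 hold, and let $I$ be a compact interval of regular levels. The number $N$ of points of $\Gamma$ at level $z$ is finite and the same for all $z\in I$, and $N=1$ if $0\in I$. Uniformly for $t/\sqrt n\in I$,*
$$P_0(T^\circ\ge t)=N\bar\Phi(t)+O(n^{-3/2}\phi(t))\qquad(t\ge0),$$
$$P_0(T^\circ\le t)=N\Phi(t)+O(n^{-3/2}\phi(t))\qquad(t\le0).$$
*The same holds with strict inequalities in the events.*

Thus the normal approximation holds at the full rate up to the first irregular level on either side of zero. At any later regular level, its relative error tends to zero if and only if $N=1$. Irregular levels are not treated. For $k=1$ they form a null set by Sard's theorem, since they are the critical values of $\rho$ and its values at the two endpoints of $K$.

The proofs rest on three lemmas. Write $\Gamma_I$ for the compact set of points of $\Gamma$ with level in $I$.

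LEMMA 3.1. *The set $\{\mu_\theta:\theta\in\Gamma_I\}$ has an open neighborhood $\mathcal N\subset H$ with the following properties.*

(i) *On $\mathcal N$, the functions $\hat\theta,\tilde\theta,r,g$ are smooth with bounded derivatives, and $w=|\eta|^2/2$ for an $\mathbb R^{k-1}$-valued function $\eta$ of the same kind.*

(ii) *For $x\in\mathcal N$, the form $r''(x)$ has rank at most $2k$, and*
$$|E_\theta\exp\{\mathrm is\,r'(x)X\}|\le1-c\min(s^2,1)\qquad(s\in\mathbb R,\ \theta\in K).$$

(iii) *The set $\{\theta\in K:\mu_\theta\in\mathcal N\}$ is interior to $K$, and on it $\kappa_0(\theta)=(r(\mu_\theta),\eta(\mu_\theta))$ is a local diffeomorphism. Points of $\Gamma$ in this set are regular and satisfy*
$$|\det\kappa_0'(\theta)|=\big\{(\det\hat\jmath)^{1/2}e^{rg}\big\}(\mu_\theta).\tag{3.1}$$

PROOF. By compactness it suffices to work near one $\mu_\theta$ with $\theta\in\Gamma_I$.

(i) At $\mu_\theta$ the maximizers are $\hat\theta=\theta$ and $\tilde\theta=\theta_0$. Both are unique, interior and nondegenerate, and $\hat\jmath=\partial M(\hat\theta)=\mathcal I(\theta)$. By the implicit function theorem, $\hat\theta$, $\tilde\theta$ and $u$ are smooth nearby. If $\theta\ne\theta_0$, then $r\neq0$, and $u\neq0$ by (2.1), so $r$ and $g$ are smooth.

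If $\theta=\theta_0$, let the tested value $\psi$ vary near $\psi_0$. Write $\vartheta(\psi)$ for the constrained maximizer and $d=\hat\psi-\psi$. Taylor's formula with integral remainder gives $r=d\,r_1$ and $u=d\,u_1$, with $r_1,u_1$ smooth in $(x,\psi)$.

At $d=0$, $r_1^2$ is the profile information $\det\hat\jmath/\det\tilde\jmath$. The first row of the determinant in $u_1$ is then $\vartheta'(\hat\psi)^T\partial M(\hat\theta)$. Since the first component of $\vartheta'$ is 1, row operations reduce this determinant to $\det\partial M(\hat\theta)$. Thus $u_1=r_1>0$ at $d=0$. It follows that $\log(u_1/r_1)$ is $d$ times a smooth function, so $g$ is smooth.

In both cases Taylor's formula gives $w=\frac12(\tilde\lambda-\lambda_0)^TS(\tilde\lambda-\lambda_0)$, where
$$S=-2\int_0^1(1-v)L_{\lambda\lambda}(\tilde\theta+v(\theta_0-\tilde\theta))\,dv$$
is positive definite. Take $\eta=S^{1/2}(\tilde\lambda-\lambda_0)$. By continuity, the derivatives of all these functions are bounded on a small enough neighborhood.

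(ii) Where $r\ne0$, stationarity of $\hat\theta$ and $\tilde\theta$ gives
$$r'(x)(L_1,B_1)=\{L_1(\hat\theta)-L_1(\tilde\theta)\}/r.\tag{3.2}$$
Hence $r'$ factors smoothly through $(\hat\theta,\tilde\lambda,r)\in\mathbb R^{2k}$, which proves the rank bound.

Also $r'(x)X(y)=r^{-1}|\hat\theta-\tilde\theta|\,h(y;\hat\theta,\tilde\theta)$, and by the proof of (i) the quantities $|r|$, $|\hat\psi-\psi_0|$ and $|\hat\theta-\tilde\theta|$ are comparable. Assumption 2.2 therefore bounds the characteristic function by some $\varkappa<1$ for $|s|\ge s_0$, uniformly. Such a characteristic function has modulus at most $1-(1-\varkappa^2)s^2/(8s_0^2)$ for $|s|<s_0$; see [12], Chapter I. Both conclusions extend by continuity from the dense set $\{r\ne0\}$.

(iii) The $\theta$-derivative of $E_\theta l(Y;\vartheta)$ is $M(\vartheta)$, evaluated at $x=\mu_\theta$. For $\theta\in\Gamma\setminus\{\theta_0\}$, equation (3.2) and the score equation for $\tilde\lambda$ give
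$$\partial_\theta r(\mu_\theta)=\{M(\theta)-M(\theta_0)\}/r,\qquad \partial_\theta\eta(\mu_\theta)=\tilde\jmath^{-1/2}\partial_\lambda M(\theta_0).$$
Since $\partial M(\hat\theta)=\hat\jmath$, comparison with (1.1) yields $|\det\kappa_0'|=(\det\hat\jmath)^{1/2}|u/r|$, which is (3.1).

At $\theta_0$ the first row is instead $(r_1,0)$, so the determinant is $r_1(\det\tilde\jmath)^{1/2}=(\det\hat\jmath)^{1/2}$, and (3.1) holds again. The remaining assertions follow on shrinking $\mathcal N$, because $\theta\mapsto\mu_\theta$ is a homeomorphism onto its image and $u/r\ne0$ on $\mathcal N$. $\square$

Taking $I=\{0\}$ in (iii) and using the compactness of $\Gamma$ shows that all small levels are regular.

Using finitely many balls, choose a smooth $\chi:H\to[0,1]$ with bounded derivatives such that $\chi=1$ on an open neighborhood $\mathcal N_0$ of $\{\mu_\theta:\theta\in\Gamma_I\}$, and the support of $\chi$ is at positive distance from $H\setminus\mathcal N$.

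Let $Z_n=\int_Ke^{\ell(\vartheta)}d\vartheta$. For every statistic $F\ge0$, Fubini's theorem gives
$$E_0F=\int_KE_\theta[F/Z_n]\,d\theta.\tag{3.3}$$

LEMMA 3.2. *There is $\varepsilon>0$ such that $\mu_\theta\in\mathcal N_0$ for every $\theta\in\Gamma$ whose level is within $\varepsilon$ of $I$. Moreover, uniformly for $t\ge0$ with $t/\sqrt n\in I$,*
$$P_0(T^\circ\ge t,\ \bar X\notin\mathcal N_0)=O(n^{-2}\phi(t)),$$
*and the corresponding bound holds for the lower tail.*

PROOF. There is $\varepsilon>0$ such that, for $\theta\in K$,
$$\|x-\mu_\theta\|\le\varepsilon,\quad w(x)\le\varepsilon,\quad \operatorname{dist}(r(x),I)\le\varepsilon\quad\Longrightarrow\quad x\in\mathcal N_0.\tag{3.4}$$
Otherwise a sequence of points outside $\mathcal N_0$ would converge to some $\mu_\theta$, and continuity of $r$ and $w$ there would give $\theta\in\Gamma_I$, a contradiction. The first assertion follows from (3.4).

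Since $T^2=R^2+2\log(U/R)+(T-R)^2$, on the event $\{T^\circ\ge t\}$ we have
$$R\ge t-1,\qquad e^{-R^2/2}\le Cn\,\phi(t).\tag{3.5}$$
The function $\ell$ has Lipschitz constant at most $Cn\|\bar X\|$, and $K$ is a convex body. Integrating over a small ball about $\hat\theta$ gives
$$Z_n^{-1}\le Cn^k(1+\|\bar X\|)^k\exp\{-R^2/2-nw(\bar X)\}.$$

Insert this in (3.3). By (2.2) and (3.5), the event $\|\bar X-\mu_\theta\|>\varepsilon$ contributes $O(n^{-2}\phi(t))$. On its complement, for large $n$, (3.4) and (3.5) force either $w(\bar X)>\varepsilon$ or $R\ge t+\varepsilon\sqrt n$. In either case the bound on $Z_n^{-1}$ is $O(e^{-cn}\phi(t))$. The lower tail is symmetric. $\square$

Shrinking $\mathcal N$ at the outset, we may assume that $L(\hat\theta)-L(\vartheta)\ge c|\vartheta-\hat\theta|^2$ for all $\vartheta\in K$ and $x\in\mathcal N$. Laplace's expansion then gives, uniformly for $\bar X\in\mathcal N$,
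$$Z_n^{-1}=(n/2\pi)^{k/2}(\det\hat\jmath)^{1/2}e^{-n(r^2+|\eta|^2)/2}\{1+\beta/n+O(n^{-2})\}.$$
Here $\beta$ is a polynomial in $\hat\jmath^{-1}$ and the third and fourth derivatives of $L$ at $\hat\theta$, so it is smooth in $x$.

Let $\gamma_n$ be the centered normal density on $\mathbb R^{k-1}$ with covariance $n^{-1}$ times the identity, and put
$$b_n=\chi\,(\det\hat\jmath)^{1/2}\exp\{rg+g^2/(2n)\}(1+\beta/n).$$
Because $nr^2/2=n\tau_n^2/2-rg-g^2/(2n)$, we obtain
$$\chi(\bar X)Z_n^{-1}=\{1+O(n^{-2})\}\sqrt n\,\phi(\sqrt n\,\tau_n)\,\gamma_n(\eta)\,b_n .\tag{3.6}$$
For large $n$, define a positive measure on $\mathbb R$ by
$$\nu_n(A)=\int_KE_\theta\big[b_n(\bar X)\,\gamma_n(\eta(\bar X))\,1\{\tau_n(\bar X)\in A\}\big]\,d\theta .$$

LEMMA 3.3. *There are compactly supported Lipschitz functions $f_0,f_1$ such that, uniformly in $z$,*
$$\nu_n(-\infty,z]=\int_{-\infty}^z\{f_0(y)+f_1(y)/n\}\,dy+O(n^{-2}),$$
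*and*
$$f_0(z)=\sum_{\theta\in\Gamma:\ \rho(\theta)=z}\chi(\mu_\theta).$$

The proof of Lemma 3.3 is given in Section 5.

PROOF OF THEOREM 3.2. The idea is that (3.3) and (3.6) extract the normal density exactly, leaving a measure with a nearly constant density. The size of the constant is then fixed by the fact that probabilities sum to one.

By Lemmas 3.2 and 3.3, if $z$ is within $\varepsilon$ of $I$, then $f_0(z)$ is the number of points of $\Gamma$ at level $z$. Being continuous and integer valued there, it equals a constant $N$. If $0\in I$, then $N=1$.

On $\mathcal N$ both $g$ and $rg$ are bounded, so for large $n$ we have $T^\circ=\sqrt n\,\tau_n(\bar X)$ there. Let $t\ge0$. Lemma 3.2, (3.3) and (3.6) give
$$P_0(T^\circ\ge t)=\{1+O(n^{-2})\}\int_{[t/\sqrt n,\infty)}\sqrt n\,\phi(\sqrt n z)\,\nu_n(dz)+O(n^{-2}\phi(t)).$$
The integrand decreases from $\sqrt n\,\phi(t)$ to zero. Integration by parts and Lemma 3.3 therefore give
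$$P_0(T^\circ\ge t)=\int_t^\infty\phi(y)\{f_0(y/\sqrt n)+n^{-1}f_1(y/\sqrt n)\}\,dy+O(n^{-3/2}\phi(t)).$$

The range $y>t+\varepsilon\sqrt n$ has normal measure $O(e^{-cn}\phi(t))$, so $f_0$ may be replaced by $N$. Also $|f_1(y/\sqrt n)-f_1(0)|\le Cy/\sqrt n$ and $\int_t^\infty y\phi(y)\,dy=\phi(t)$. Hence
$$P_0(T^\circ\ge t)=\{N+f_1(0)/n\}\bar\Phi(t)+O(n^{-3/2}\phi(t)).\tag{3.7}$$
The same argument applies to the lower tail, with the same $f_1(0)$, and to strict inequalities.

If $0\in I$, adding the two tails at $t=0$ gives $1=1+f_1(0)/n+O(n^{-3/2})$, so $f_1(0)=0$. If $0\notin I$, then $|t|\ge c\sqrt n$, so $\bar\Phi(|t|)/n=O(n^{-3/2}\phi(t))$. In both cases the term containing $f_1(0)$ can be dropped. $\square$

PROOF OF THEOREM 3.1. Apply Theorem 3.2 with $I=[-\rho_0,\rho_0]$ for small $\rho_0$. By monotonicity of distribution functions, it gives $\sup_t|P_0(T^\circ\le t)-\Phi(t)|=O(n^{-3/2})$. For large $n$, $T=T^\circ$ whenever the two estimators lie in $K$ and $\bar X\in\mathcal N$. Since $P_0(\bar X\notin\mathcal N)=O(n^{-2})$ by (2.2), part (a) follows.

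For (b) it suffices to prove $P_0(T\ne T^\circ)=O(e^{-c_1n})$ for some $c_1>0$, and then to take $c<\min\{\rho_0,(2c_1)^{1/2}\}$.

We use the following standard fact. If i.i.d. elements of a separable Banach space have norms with an exponential moment, their mean deviates from its expectation by more than a fixed amount with exponentially small probability. To see this, choose a block length for which the expected norm of a centered block mean is less than half that amount, and apply Chernoff's bound to the norms of the block means.

It follows that, outside an event of exponentially small probability, $\ell/n$ is within any prescribed distance of its expectation in $C^3(K)$. In particular, $\hat\theta$ and $\tilde\theta$ are close to $\theta_0$.

Outside another such event, we also have $\sup_K\|\partial^2M\|\le C$, and the smallest eigenvalue of $\partial M(\hat\theta)$ is at least $c$. For $\bar M$ these bounds are deterministic. For $\hat M$, the first follows from $\|\partial^2\hat M\|\le Cn^{-1}\sum_i\Lambda_1(Y_i)\Lambda_2(Y_i)$. For the second, note that in the positive semidefinite order
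$$\partial\hat M(\hat\theta)\ge n^{-1}\sum_i\dot l(Y_i;\hat\theta)\dot l(Y_i;\hat\theta)^T1\{\Lambda_1(Y_i)\le C_0\},$$
and apply the same fact in $C(K)$ to these bounded summands, with $C_0$ large.

Now $u$ is unchanged if $M$ is replaced by $M\,\partial M(\hat\theta)^{-1}$, whose derivative is the identity plus $O(|\vartheta-\hat\theta|)$. With $d=\hat\psi-\psi_0$, the determinant in (1.1) then equals $d\{1+O(d)\}$. Consequently both $u$ and $r$ equal $d(\det\hat\jmath/\det\tilde\jmath)^{1/2}\{1+O(d)\}$. As $d$ is small, $g$ and $rg$ are bounded, and so $T=T^\circ$ for large $n$. $\square$

The proof also shows that if $\Theta$ is convex and $\ell$ is concave, the bound on $\pi_n$ in Assumption 2.3 follows from the exponential moment condition. Indeed, the strict interior maxima found over $K$ are then global.

**4. Examples.**

*The linear-exponential model.* The example treated in [9] has density
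$$(\psi+\lambda y)\exp(-\psi y-\lambda y^2/2),\qquad y>0,\quad \psi,\lambda>0.$$
Here $\Lambda_1\le C(1+y^2)$, the $\Lambda_j$ with $j\ge2$ are bounded, and $Y^2$ has an exponential moment. The model is identifiable, the two scores are linearly independent, the log-likelihood is concave, and Lemma 2.1 applies. All three assumptions hold, so both statistics satisfy Theorem 3.1(b).

*The rate is exact.* Let $Y$ be exponential with mean $\psi$, and let $\psi_0=1$. For both statistics, $u=\bar Y-1$ and $r^2/2=u-\log(1+u)$. Inverting the series gives
$$u=r+\frac{r^2}3+\frac{r^3}{36}-\frac{r^4}{270}+\cdots,\qquad g=\frac13-\frac r{36}-\frac{r^2}{1620}+\cdots .$$
By the gamma distribution of $\bar Y$, the density of $r$ is $c_n\sqrt n\,\phi(\sqrt nr)\,r/u$, where $c_n=1-1/(12n)+O(n^{-2})$. Apart from the exponentially unlikely event that $|r|$ exceeds a small constant, $T$ therefore has density
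$$c_n\phi(t)\frac{e^{g^2/(2n)}}{1+g'/n}=\phi(t)\Big\{1-\frac{13\,t}{1620\,n^{3/2}}+O\Big(\frac{1+t^2}{n^2}\Big)\Big\}.$$
Hence, for $0\le t\le c\sqrt n$,
$$P_0(T\ge t)-\bar\Phi(t)=-n^{-3/2}\phi(t)\Big\{\frac{13}{1620}+O\Big(\frac{1+t}{\sqrt n}\Big)\Big\}.$$
The order of the error in Theorems 3.1 and 3.2 is thus attained throughout a range $0\le t\le c\sqrt n$.

*The range and the safeguard.* Consider the von Mises density $e^{\cos(y-\theta)}/\{2\pi I_0(1)\}$, where $I_0,I_1$ denote modified Bessel functions. Take $\theta_0=0$, $\Theta=(-\pi/2,3\pi/2)$ and $K=[-\pi/3,4\pi/3]$. All our assumptions hold. So do those of [9], since the log-likelihood derivatives are linear in $(\cos Y,\sin Y)$, whose characteristic function is $O(|\xi|^{-1/2})$. If a nuisance parameter is wanted, an independent $N(\lambda,1)$ coordinate may be appended without changing $\bar R^*$.

With $A=I_1(1)/I_0(1)\approx0.446$, we have $\rho(\theta)=2\sqrt A\sin(\theta/2)$, and the determinant (2.1) is $A\sin\theta$. Therefore $N=1$ on $(-\sqrt A,\sqrt{3A})$ and $N=2$ on $(\sqrt{3A},2\sqrt A)$. By Theorem 3.2, the normal approximation to $T^\circ$ is wrong by a factor of 2 immediately past the first positive irregular level $\sqrt{3A}\approx1.16$.

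For the unsafeguarded statistic, put $S_n=\sum_i(\cos Y_i,\sin Y_i)$. Then $\hat\theta=\arg S_n$, and
$$R=2|S_n|^{1/2}\sin(\hat\theta/2),\qquad U/R=|\cos(\hat\theta/2)|.$$
Let $t\ge1$ and $\epsilon=c_1/t^2$, with $c_1$ small. On the event $\{|S_n|\le\epsilon,\ -\pi/3<\hat\theta<-\pi/4\}$,
$$\bar R^*\ge-\sqrt\epsilon+|\log\cos(\pi/8)|/\sqrt\epsilon\ge t .$$
Under the uniform distribution on the circle, this event has probability at least $c\epsilon^2/n$ for large $n$, by the local limit theorem for densities. On the event, the density of $P_0$ relative to the uniform distribution is at least $I_0(1)^{-n}$. Hence
$$P_0(\bar R^*\ge t)\ge c\,n^{-1}t^{-4}I_0(1)^{-n}.$$
The same bound holds for $P_0(\bar R^*\le-t)$, by symmetry.

At $t=z\sqrt n$, the ratio of either tail to $\bar\Phi(t)$ thus tends to infinity once $z>\{2\log I_0(1)\}^{1/2}\approx0.69$. So no relative error bound for $\bar R^*$ can hold on the whole line. Since $0.69<\sqrt{3A}$, the safeguard cannot be omitted from Theorem 3.2.

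**5. Asymptotic expansion of $\nu_n$.** This section proves Lemma 3.3. Multiplying by a further cutoff function, extend $r,g,\eta$ from a uniform neighborhood of the support of $\chi$ to smooth functions on $H$ with bounded derivatives. This does not change $\nu_n$.

Put $\kappa=(r,\eta)$, $\kappa_n=(\tau_n,\eta)$ and $Q=k+3$. For $\omega=(\omega_1,\omega')\in\mathbb R\times\mathbb R^{k-1}$, define
$$\Psi_n(\omega)=\int_KE_\theta\big[b_n(\bar X)\exp\{\mathrm i\omega\cdot\kappa_n(\bar X)\}\big]\,d\theta .$$
We shall find $\delta>0$ and finitely many real, smooth, compactly supported functions $a_j$ on $\mathbb R^k$ such that
$$\Psi_n(\omega)=\sum_{j\ge0}n^{-j}\hat a_j(\omega)+O(n^{-Q})\qquad\text{for }|\omega_1|\le\delta n^2,\ |\omega'|\le n^{3/5},\tag{5.1}$$
where $\hat a_j(\omega)=\int e^{\mathrm i\omega\cdot z}a_j(z)\,dz$.

*Step 1: the range $|\omega|\le n^{1/4}$.* Let $\Delta=\bar X-\mu_\theta$. Expand $b_n(\mu_\theta+\Delta)\exp\{\mathrm i\omega\cdot\kappa_n(\mu_\theta+\Delta)\}$ in $(\Delta,1/n)$ to degree $4Q-1$. By (2.2), the remainder has expected modulus $O((1+|\omega|)^{4Q}n^{-2Q})=O(n^{-Q})$.

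The moments of $\Delta$ are polynomials in $1/n$ without constant term, with coefficients smooth in $\theta$. The expected Taylor polynomial is therefore $e^{\mathrm i\omega\cdot\kappa_0(\theta)}$ times a polynomial in $\mathrm i\omega$ and $1/n$. Its coefficients are real, smooth in $\theta$, and supported where $\mu_\theta\in\operatorname{supp}\chi$.

By Lemma 3.1(iii) and a finite partition of unity, we may change variables to $z=\kappa_0(\theta)$. Integration by parts then removes the powers of $\mathrm i\omega$. This defines the $a_j$ and proves (5.1) in this range, with
$$a_0(z)=\sum_{\theta:\ \kappa_0(\theta)=z}\frac{\{\chi\,(\det\hat\jmath)^{1/2}e^{rg}\}(\mu_\theta)}{|\det\kappa_0'(\theta)|}.\tag{5.2}$$
By smoothness, $\hat a_j(\omega)=O(n^{-Q})$ for $|\omega|\ge n^{1/4}$. In the rest of the region in (5.1), it therefore remains to show that $\Psi_n(\omega)=O(n^{-Q})$.

*Step 2: two reductions.* Let $V=\sum_{i\le m}(X_i-\mu_\theta)$ with $m\le n$. Suppose that $G$ is a real smooth function on $H$ such that $G$ and its derivatives at $\Delta$ are $O(n^2(1+\|\Delta\|)^2)$, and all $L^q$ norms of $G(V/n)$ are $O(n^{-1/30})$. Then, for fixed $x$,
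$$E_\theta\big|b_n(x+V/n)e^{\mathrm iG(V/n)}-P(V/n)\big|=O(n^{-Q}),\tag{5.3}$$
where $P$ is a polynomial of degree at most $D_0=122Q$ with coefficients $O(n^{60Q})$.

To see this, first replace $e^{\mathrm iG}$ by its Taylor polynomial in $G$ of degree $30Q-1$. Then replace each $b_nG^j$ by its Taylor polynomial in $V/n$ of degree $D_0-1$. By (2.2), the expected errors are $O(n^{-Q})$ and $O(n^{60Q-D_0/2})=O(n^{-Q})$.

Next, for a linear functional $\xi$ on $H$, let $\varphi_\theta(\xi)=E_\theta\exp\{\mathrm i\xi(X-\mu_\theta)\}$. Expanding the multilinear forms in $P$ and using independence gives
$$E_\theta[P(V/n)e^{\mathrm i\xi(V)}]=\text{a sum of }O(m^{D_0})\text{ terms }\ \zeta\,\varphi_\theta(\xi)^{m-d},\qquad d\le D_0.\tag{5.4}$$
Each $\zeta$ is an expectation involving only $d$ observations, and $\zeta=O(n^{60Q})$.

*Step 3: the range $n^{1/4}\le|\omega|\le n^{29/30}$.* Here the decay comes from the integration over $\theta$. Take $m=n$, $x=\mu_\theta$ and
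$$G(\Delta)=\omega\cdot\{\kappa_n(\mu_\theta+\Delta)-\kappa(\mu_\theta)-\kappa'(\mu_\theta)\Delta\}.$$
The $L^q$ norms of $G(V/n)$ are $O(|\omega|/n)$, so Step 2 applies. Up to $O(n^{-Q})$, $\Psi_n(\omega)$ is a sum of $O(n^{D_0})$ integrals
$$\int e^{\mathrm i\omega\cdot\kappa_0(\theta)}\zeta(\theta)\,\varphi_\theta(\xi_\theta)^{n-d}\,d\theta,\qquad \xi_\theta=\omega\cdot\kappa'(\mu_\theta)/n .$$
Each $\zeta$ is supported where $\mu_\theta\in\operatorname{supp}\chi$. Since $|\omega|/n\le1$, its $\theta$-derivatives are all $O(n^{60Q})$.

The variable $W=\xi_\theta(X-\mu_\theta)$ has mean zero for every $\theta$, so $\varphi_\theta(\xi_\theta)=1+E_\theta[e^{\mathrm iW}-1-\mathrm iW]$. Its $\theta$-derivatives are consequently $O(|\omega|^2/n^2)$. As $|\varphi_\theta|\le1$, derivatives of order $j$ of $\varphi_\theta(\xi_\theta)^{n-d}$ are $O((1+|\omega|^2/n)^j)$.

After the change of variables $z=\kappa_0(\theta)$, each integration by parts thus gains a factor $|\omega|^{-1}+|\omega|/n\le2n^{-1/30}$. A fixed number of integrations gives $\Psi_n(\omega)=O(n^{-Q})$.

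*Step 4: the range $|\omega|\ge n^{29/30}$.* Put $s=\omega_1/n$. In the region of (5.1),
$$\tfrac12n^{-1/30}\le|s|\le\delta n .$$
Fix $\theta$, take $m=\lfloor n^{1/10}\rfloor$, and condition on $x=\bar X-V/n$, which is independent of $V$.

By (2.2), $P_\theta(\|V\|>m)$ is smaller than any power of $n^{-1}$. We may therefore assume that $x$ is within $m/n$ of $\operatorname{supp}\chi$. For large $n$, Lemma 3.1(ii) then applies throughout any ball of radius $O(m^2/n)$ about $x$.

Taylor's formula gives
$$\omega\cdot\kappa_n(x+V/n)=\omega\cdot\kappa_n(x)+\xi_0(V)+\frac{s}{2n}r''(x)[V,V]+O\Big(\frac{(1+\|V\|)^3}{n}\Big),$$
where
$$\xi_0=s\,r'(x)+\frac sn\,g'(x)+\frac{\omega'}n\cdot\eta'(x).$$
The quadratic term is not negligible when $|s|$ is of order $n$. We shall absorb it into a change of the point at which $r'$ is evaluated.

By the rank bound,
$$\frac sn\,r''(x)[V,V]=\sum_{j\le2k}\sigma_j\langle e_j,V\rangle^2,$$
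with orthonormal $e_j$ and $|\sigma_j|\le C$. Let $G(V/n)$ be the sum of the Taylor remainder and the terms $\sigma_j\langle e_j,V\rangle^2/2$ with $|\sigma_j|<m^{-3}$. Its $L^q$ norms are $O(m^{-2})$, so (5.3) applies.

For the other terms, fix an infinitely differentiable function $\chi_1$ supported in $[-2,2]$ and equal to 1 on $[-1,1]$. Uniformly for $m^{-3}\le|\sigma|\le C$ and $|y|\le m$, and for every $q$,
$$e^{\mathrm i\sigma y^2/2}=c_\sigma\int e^{\mathrm i\sigma(yv-v^2/2)}\chi_1(v/m^2)\,dv+O(m^{-q}),\qquad |c_\sigma|=\Big(\frac{|\sigma|}{2\pi}\Big)^{1/2}.$$
Indeed, the substitution $v=y+m^2v'$ produces a Fresnel integral with large parameter $|\sigma|m^4\ge m$, whose amplitude equals 1 near the stationary point.

Apply this identity with $y=\langle e_j,V\rangle$ to each remaining term. Both sides are polynomially bounded in $n$, so the event $\|V\|>m$ is negligible. Up to $O(n^{-Q})$, the conditional expectation of $b_ne^{\mathrm i\omega\cdot\kappa_n}$ becomes an integral of
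$$E_\theta[P(V/n)e^{\mathrm i\xi_v(V)}],\qquad \xi_v=\xi_0+\frac sn\,r''(x)[v,\cdot\,].$$
The integral is over vectors $v\in H$ with $\|v\|\le Cm^2$, against a complex measure whose total variation is bounded by a fixed power of $n$.

Now
$$\|\xi_v-s\,r'(x+v/n)\|\le C\Big(\frac{|s|}n+\frac{|\omega'|}n+\frac{|s|m^4}{n^2}\Big)\le C\Big(\frac{|s|}n+n^{-2/5}\Big).$$
For large $n$, the last expression is at most $2C\delta\min(s^2,1)$. The function $\varphi_\theta$ is uniformly Lipschitz in $\xi$. Hence, if $\delta$ is small enough, Lemma 3.1(ii) at the point $x+v/n$ gives
$$|\varphi_\theta(\xi_v)|\le1-c\min(s^2,1)\le1-cn^{-1/15}.$$
By (5.4), the integral is at most a power of $n$ times $\exp(-cn^{1/30})$. This completes the proof of (5.1).

*Step 5: inversion.* The Fourier transform of $\nu_n$ is
$$\hat\nu_n(\omega_1)=(2\pi)^{1-k}\int\Psi_n(\omega_1,\omega')e^{-|\omega'|^2/(2n)}\,d\omega'.$$
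Since $\Psi_n$ is bounded, the region $|\omega'|>n^{3/5}$ is negligible. Put
$$\alpha_n(z_1)=\sum_jn^{-j}\int a_j(z_1,z')\gamma_n(z')\,dz'.$$
By (5.1) and the choice of $Q$, $\hat\nu_n-\hat\alpha_n=O(n^{-3})$ for $|\omega_1|\le\delta n^2$.

Add to $\alpha_n$ an $O(n^{-3})$ multiple of a fixed smooth compactly supported density, so that its total mass equals that of $\nu_n$. Both measures have bounded total variation and are supported in a fixed bounded interval. Hence
$$|\hat\nu_n(\omega_1)-\hat\alpha_n(\omega_1)|\le C\min(|\omega_1|,n^{-3})\qquad(|\omega_1|\le\delta n^2).$$
Esseen's smoothing inequality ([12], Chapter V) compares a finite positive measure with a signed measure of equal mass and bounded density. Here it gives
$$\sup_z\Big|\nu_n(-\infty,z]-\int_{-\infty}^z\alpha_n\Big|\le C\int_{-\delta n^2}^{\delta n^2}\frac{|\hat\nu_n-\hat\alpha_n|}{|\omega_1|}\,d\omega_1+\frac{C\sup|\alpha_n|}{\delta n^2}=O(n^{-2}).$$

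Finally, Taylor expansion in $z'$ gives $\alpha_n=f_0+f_1/n+O(n^{-2})$ uniformly, where
$$f_0(z_1)=a_0(z_1,0),\qquad f_1(z_1)=a_1(z_1,0)+\tfrac12\nabla_{z'}^2a_0(z_1,0)$$
and $\nabla_{z'}^2$ is the Laplacian. The points $\theta$ with $\chi(\mu_\theta)\ne0$ and $\kappa_0(\theta)=(z_1,0)$ are precisely the points of $\Gamma$ at level $z_1$ with $\chi(\mu_\theta)\ne0$. By (3.1), each contributes $\chi(\mu_\theta)$ to (5.2). This proves Lemma 3.3. $\square$
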